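\documentclass[11pt,oneside]{amsart}
\usepackage[top=25mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title[Ergodic theorems along oscillating sequences: a short proof]{A short proof of the pointwise ergodic theorems\\ along oscillating sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
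We give a short proof of Daskalakis's theorem that ergodic averages along $\lfloor P(n)\psi(\alpha n)\rfloor$ converge almost everywhere for functions in $L^p$, $p>1$, and of the accompanying $r$-variational inequality. Here $P$ is a real polynomial of degree $d\ge1$, and $\psi$ is a smooth periodic function whose derivatives vanish only to finite order. One application of van der Corput's derivative test shows that the associated normalized exponential sums are $O((N^d|\xi|)^{-c})$, and this bound allows a direct comparison with Birkhoff's averages. The proof needs no major arc analysis, no Vinogradov mean value theorem and no estimates for Radon transforms. It also relaxes the condition $\omega(\alpha)<1+\sqrt{d+1}$ on the irrationality exponent to $\omega(\alpha)<\infty$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Brief history and statement of the main theorems}
Bourgain \cite{Bourgain} showed that Birkhoff's theorem survives, for functions in $L^p$ with $p>1$, when the orbit is sampled at the times $\lfloor Q(n)\rfloor$ for a real polynomial $Q$. Many other sampling sequences have been treated since; see \cite{BKQW} for Hardy fields and the introduction of \cite{DMW} for a survey. Recently Daskalakis \cite{D} added oscillating sequences, such as $\lfloor n\sin(\pi\sqrt2\,n)\rfloor$, to this list. The purpose of the present paper is to reprove his theorems by a simpler argument. Two definitions are needed to state them.

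\begin{definition}[Universally $L^p$-good sequences]
A sequence of integers $(a_n)_{n\in\N}$ is \emph{universally $L^p$-good} if $\frac1N\sum_{n=1}^Nf(T^{a_n}x)$ converges almost everywhere whenever $T$ is an invertible measure-preserving transformation of a probability space $(X,\mathcal B,\mu)$ and $f\in L^p_\mu(X)$.
\end{definition}

\begin{definition}[Irrationality exponent]
The \emph{irrationality exponent} $\omega(\alpha)$ of $\alpha\in\R$ is the supremum of those $s>0$ for which infinitely many reduced fractions $a/q$ satisfy $0<|\alpha-a/q|<q^{-s}$. It is infinite exactly for the Liouville numbers.
\end{definition}

\begin{theorem}\label{analytic}
Let $\psi\colon\R\to\R$ be real-analytic and $1$-periodic, let $P\in\R[x]$ be non-constant, and let $\omega(\alpha)<\infty$. Then $(\lfloor P(n)\psi(\alpha n)\rfloor)_{n\in\N}$ is universally $L^p$-good for all $p\in(1,\infty]$.
\end{theorem}

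Analyticity enters only through the orders of the zeros of the derivatives of $\psi$.

\begin{theorem}[Pointwise ergodic theorem]\label{main}
Let $\psi\colon\R\to\R$ be smooth and $1$-periodic, and suppose that no derivative of $\psi$ has a zero of infinite order. Let $P\in\R[x]$ have degree $d\ge1$, and let $\omega(\alpha)<\infty$. Then $(\lfloor P(n)\psi(\alpha n)\rfloor)_{n\in\N}$ is universally $L^p$-good for all $p\in(1,\infty]$.
\end{theorem}

Both statements rest on an estimate for the $r$-variation seminorm $V^r$, which is defined in \eqref{vrdef}.

\begin{theorem}[Quantitative pointwise ergodic theorem]\label{qmain}
Let $\psi,P,\alpha$ be as in Theorem~\ref{main}, with $\alpha$ irrational. For an invertible measure-preserving transformation $T$ of a $\sigma$-finite measure space $(X,\mathcal B,\mu)$, put
\[
\mathbf A_Nf(x)\coloneqq\frac1N\sum_{n=1}^Nf\big(T^{\lfloor P(n)\psi(\alpha n)\rfloor}x\big).
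\]
For each $p\in(1,\infty)$ there is $C=C(p,\alpha,\psi,P)$ such that, for all $r\in(2,\infty)$ and $f\in L^p_\mu(X)$,
\begin{equation}\label{vr}
\big\|V^r(\mathbf A_Nf:\,N\in\N)\big\|_{L^p_\mu(X)}\le\frac{Cr}{r-2}\|f\|_{L^p_\mu(X)}.
\end{equation}
In particular, $\mathbf A_Nf$ converges $\mu$-almost everywhere.
\end{theorem}

These three results contain Theorems 1.5, 1.8 and 1.9 of \cite{D}, where it is assumed that $\omega(\alpha)=2$ in the first and $\omega(\alpha)<1+\sqrt{d+1}$ in the other two. For example, $\lfloor n^d\sin n\rfloor$ is now covered for every $d\ge1$ by Mahler's theorem \cite{Mahler} that $\omega(\pi)<\infty$. In \cite{D} this example requires either $d\ge37$ or the recently announced equality $\omega(\pi)=2$.

The degenerate cases, in which $\alpha$ is rational or $\psi$ is constant, amount to Bourgain's theorem on $\lfloor Q(n)\rfloor$. As in \cite{D}, we quote that theorem for these cases, and it is used nowhere else.\footnote{It is enough to quote \cite{Bourgain} for bounded functions. The maximal inequality needed to pass to $L^p$ follows from the one along $(n,n^2,\dots,n^d)$ in $\Z^d$ \cite{MT}. Indeed, transfer the latter to the translations of $\R$ by the coefficients of $Q$, and note that $|f(x-\lfloor Q(n)\rfloor)|\le F(y-Q(n))$ for $x\in\Z$ and $y\in[x,x+1)$, where $F(y)=|f(\lfloor y\rfloor)|+|f(\lfloor y\rfloor+1)|$.}

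\begin{proof}[Proof of Theorems~\ref{analytic} and \ref{main} assuming Theorem~\ref{qmain}]
For irrational $\alpha$, Theorem~\ref{main} is immediate, since $L^\infty\subseteq L^2$ on a probability space. If $\alpha=a/q$, then $P(qm+s)\psi(\alpha(qm+s))$ is a real polynomial in $m$ for each $s\in\{1,\dots,q\}$, and Bourgain's theorem applies to each residue class.

Now let $\psi$ be real-analytic and periodic. If it is not constant, none of its derivatives vanishes identically, so Theorem~\ref{main} applies. If it is constant, Bourgain's theorem applies.
\end{proof}

The only information we need about the multipliers of our averages is the following.

\begin{proposition}[Exponential sum decay]\label{decay}
Let $\psi,P,\alpha$ be as in Theorem~\ref{qmain}. There are $C,c>0$ such that, for all $N\in\N$ and $0<|\xi|\le1/2$,
\begin{equation}\label{decayeq}
\Big|\frac1N\sum_{n=1}^Ne\big(\xi\lfloor P(n)\psi(\alpha n)\rfloor\big)\Big|\le C\big(N^d|\xi|\big)^{-c}.
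\end{equation}
\end{proposition}

\subsection{Strategy}
\subsubsection{Exponential sums}
If $q\alpha\equiv\beta\pmod1$, then along the progression $n+qm$ the sequence $P(n)\psi(\alpha n)$ becomes $P(n+qm)\psi(\alpha n+\beta m)$. When $\beta$ is small, derivative tests in $m$ become available. This idea is due to Berend and Kolesnik \cite{BK}, who combined it with estimates of van der Corput type. As explained in \cite{D}, their results show that the sum in \eqref{decayeq} tends to zero for each fixed $\xi\ne0$ and each non-Liouville irrational $\alpha$.

To obtain uniformity in $\xi$, Daskalakis takes $q$ so large that $|\beta|$ is much smaller than $q/N$. The main term in Leibniz's formula is then the one with $d$ derivatives on $P$. The order of differentiation is chosen according to the frequency, and the sums are estimated by Vinogradov's method. The condition $\omega(\alpha)<1+\sqrt{d+1}$ ensures that a suitable order exists.

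We work in the opposite regime, where $q$ is small and $|\beta|$ is much larger than $q/N$. On short progressions $P$ is then nearly constant, and the main term has all derivatives on $\psi$. Moreover, \emph{we fix the order of differentiation and choose $\beta$ according to the frequency}. The size of $\beta$ can be prescribed up to a factor of $2$, by passing to a multiple of a Dirichlet denominator. This places the derivative in the range of the classical van der Corput test as soon as $N^d|\xi|$ exceeds a constant. The floor is then removed by Fourier expansion, a standard device which is also used in \cite{D}.

\subsubsection{Variational estimates}
Since \eqref{decayeq} is effective down to $|\xi|\simeq N^{-d}$, no major arc is left to analyze. In particular, we neither use nor reprove the asymptotic formula of \cite[Proposition~1.14]{D}. We simply compare $\mathbf A_N$ with a Birkhoff average of length about $N^d$.

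The principle that Fourier decay permits such a comparison is well known. See Duoandikoetxea and Rubio de Francia \cite{DR} for maximal functions, Jones, Seeger and Wright \cite{JSW} and Mirek, Stein and Zorin-Kranich \cite{MSZ} for variations, and O'Keeffe \cite{OK} for a related treatment of Hardy field sequences. We claim no novelty for this principle, but we prove the version we need. The proof is the familiar interpolation between geometric decay on $\ell^2$ and a slowly growing Calder\'on--Zygmund bound.

Section~\ref{expsec} proves Proposition~\ref{decay}, Section~\ref{varsec} carries out the comparison, and Section~\ref{endsec} deduces Theorem~\ref{qmain}.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, $\{x\}=x-\lfloor x\rfloor$, and $\|x\|$ for the distance from $x$ to $\Z$. For $M\ge1$ we put $[M]=\{1,\dots,\lfloor M\rfloor\}$, and $\E_{m\in[M]}$ denotes the average over this set. Constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on the fixed data, such as $\psi,P,\alpha,p$, but never on $r$. For $f\colon\Z\to\mathbb C$ we write $\|f\|_p=\|f\|_{\ell^p(\Z)}$ and $\widehat f(\xi)=\sum_xf(x)e(x\xi)$, where $|\xi|\le1/2$. Finally,
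\begin{equation}\label{vrdef}
V^r(z_N:\,N\in\mathbb I)\coloneqq\sup_{J\in\N}\ \sup_{\substack{N_0<\dots<N_J\\ N_i\in\mathbb I}}\Big(\sum_{i=1}^J|z_{N_i}-z_{N_{i-1}}|^r\Big)^{1/r}.
\end{equation}
When $\mathbb I=\N$ we abbreviate this to $V^r(z_N)$. The seminorm $V^r$ is nonincreasing in $r$.

\section{Exponential sum estimates}\label{expsec}
In this section $\psi,P,\alpha$ are as in Theorem~\ref{qmain}, $\omega\coloneqq\omega(\alpha)$, and
\[
u_n\coloneqq P(n)\psi(\alpha n),\qquad S_N(t)\coloneqq\E_{n\in[N]}e(tu_n).
\]
Only finitely many reduced fractions satisfy $|\alpha-a/q|<q^{-\omega-1}$, and $\alpha$ is irrational, so
\begin{equation}\label{dioph}
\|q\alpha\|\gtrsim q^{-\omega}\qquad\text{for all }q\in\N.
\end{equation}

\subsection{Key proof ingredients}
\begin{lemma}[Van der Corput's test]\label{vdc}
Let $k\ge3$, $\gamma=1/(2^k-2)$, $M\ge1$ and $\Lambda>0$. If a real function $F\in C^k([0,M])$ satisfies $\Lambda\le|F^{(k)}|\le3\Lambda$, then
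\[
\big|\E_{m\in[M]}e(F(m))\big|\lesssim\Lambda^\gamma+(M^3\Lambda)^{-\gamma}.
\]
\end{lemma}
\begin{proof}
The classical bound \cite[Theorems 5.11 and 5.13]{T} is $\Lambda^\gamma+M^{-2^{2-k}}\Lambda^{-\gamma}$, and $2^{2-k}\ge3\gamma$.
\end{proof}

\begin{lemma}\label{rotation}
Let $0<\eta\le1$.
\begin{enumerate}
\item[(i)] There are $q\in\N$ and a real $\beta\equiv q\alpha\pmod1$ with $q\lesssim\eta^{-\omega}$ and $\eta\le|\beta|\le2\eta$.
\item[(ii)] If $g$ is smooth, $1$-periodic and has no zero of infinite order, then the number of $n\in[N]$ with $|g(\alpha n)|<\eta$ is $O_g(1+\eta^\sigma N)$, where $\sigma=\sigma(g,\alpha)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Dirichlet's theorem gives $1\le q_0\le1/\eta$ with $\|q_0\alpha\|\le\eta$, and $\|q_0\alpha\|\gtrsim\eta^\omega$ by \eqref{dioph}. Take $q=\lceil\eta/\|q_0\alpha\|\rceil\,q_0$. Then $\beta$ can be chosen as required, and $q\le2\eta q_0/\|q_0\alpha\|\lesssim\eta^{-\omega}$.

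(ii) Zeros of finite order are isolated, so $g$ has finitely many zeros modulo $1$. Let $s\ge1$ bound their orders. By Taylor's theorem and compactness, the set $\{|g|<\eta\}\subseteq\R/\Z$ is covered by $O_g(1)$ arcs of length $O_g(\eta^{1/s})$. If $n\ne n'$ and $\alpha n,\alpha n'$ lie in the same arc, then $|n-n'|\gtrsim_g\eta^{-1/(s\omega)}$ by \eqref{dioph}. Hence $\sigma=1/(s\omega)$ works.
\end{proof}

\subsection{Main exponential sum estimate}
\begin{proposition}\label{unfloored}
There is $\chi>0$ such that $|S_N(t)|\lesssim(N^d|t|)^{-\chi}$ for all $N\in\N$ and $0<|t|\le N$.
\end{proposition}
\begin{proof}
Fix $k\coloneqq\lceil(d+1)(\omega+2)\rceil$, and define $M>0$ by
\[
M^{2k-1}=N^d|t|.
\]
We must bound $|S_N(t)|$ by a negative power of $M$, so we may assume that $M$ exceeds a large constant. Since $N^d|t|\le N^{d+1}$ and $2k-1\ge(d+1)(2\omega+3)$, we have $M^{2\omega+3}\le N$.

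\step{Step 1: Passing to short progressions.}
Lemma~\ref{rotation}(i) with $\eta=M^{-2}$ provides $q$ and $\beta\equiv q\alpha\pmod 1$ such that
\begin{equation}\label{sizes}
q\lesssim NM^{-3},\qquad|\beta|\simeq M^{-2},\qquad|tN^d\beta^k|\simeq M^{-1}.
\end{equation}
Put $F_n(x)\coloneqq tP(n+qx)\psi(\alpha n+\beta x)$, so that $F_n(m)=tu_{n+qm}$ for $m\in[M]$. Replacing $n$ by $n+qm$ changes $S_N(t)$ by at most $2qm/N\lesssim M^{-2}$. Averaging over $m$ gives
\begin{equation}\label{shift}
|S_N(t)|\le\E_{n\in[N]}\big|\E_{m\in[M]}e(F_n(m))\big|+O(M^{-2}).
\end{equation}

\step{Step 2: Applying the derivative test.}
Let $n\in[N]$ and $x\in[0,M]$. By Leibniz's formula,
\[
F_n^{(k)}(x)=t\beta^k\sum_{i=0}^d\binom ki\Big(\frac q\beta\Big)^iP^{(i)}(n+qx)\,\psi^{(k-i)}(\alpha n+\beta x).
\]
Here $|q/\beta|\lesssim N/M$ and $|P^{(i)}(n+qx)|\lesssim N^{d-i}$, so the summands with $i\ge1$ are $O(N^d/M)$. Since $qx\lesssim N/M^2$ and $|\beta x|\lesssim1/M$, the summand with $i=0$ equals $P(n)\psi^{(k)}(\alpha n)+O(N^d/M)$. Therefore
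\[
F_n^{(k)}(x)=tN^d\beta^k\big(v_n+O(M^{-1})\big),\qquad\text{where}\quad v_n\coloneqq N^{-d}P(n)\psi^{(k)}(\alpha n)=O(1).
\]
Suppose that $|v_n|\ge M^{-1/2}$. As $M$ is large, Lemma~\ref{vdc} applies with $\Lambda=\frac12|tN^d\beta^kv_n|$, and $M^{-3/2}\lesssim\Lambda\lesssim M^{-1}$ by \eqref{sizes}. For such $n$, the inner average in \eqref{shift} is thus $O(M^{-\gamma})$.

\step{Step 3: Counting the exceptional starting points.}
If $|v_n|<M^{-1/2}$, then $|P(n)|<N^dM^{-1/4}$ or $|\psi^{(k)}(\alpha n)|<M^{-1/4}$. The first inequality forces $n\lesssim1+NM^{-1/(4d)}$. The second holds for $O(1+NM^{-\sigma/4})$ values of $n\in[N]$, by Lemma~\ref{rotation}(ii) with $g=\psi^{(k)}$. For these $n$ we bound the inner average in \eqref{shift} by $1$. Since $M\le N$, we obtain
\[
|S_N(t)|\lesssim M^{-\gamma}+M^{-1/(4d)}+M^{-\sigma/4}.\qedhere
\]
\end{proof}

\subsection{Removing the floor}
\begin{proof}[Proof of Proposition~\ref{decay}]
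Since $|S_N|\le1$, we may assume that $\chi\le1/4$ in Proposition~\ref{unfloored}. For $|\zeta|\le1/2$ and $h\in\Z\setminus\{0\}$ we have $|S_N(\zeta+h)|\lesssim(|h|/N)^\chi$. Indeed, this follows from that proposition if $|h|\le N/2$, and it is trivial otherwise.

Let $G(x)=\sum_hG_he(hx)$ be a $1$-periodic Lipschitz function. By Cauchy--Schwarz and Parseval, $\sum_{h\ne0}|h|^\chi|G_h|\lesssim\|G'\|_{L^\infty}$. Hence
\begin{equation}\label{weighted}
\E_{n\in[N]}e(\zeta u_n)G(u_n)=\sum_{h\in\Z}G_hS_N(\zeta+h)=G_0S_N(\zeta)+O\big(N^{-\chi}\|G'\|_{L^\infty}\big).
\end{equation}

Now let $\varepsilon\coloneqq N^{-\chi/2}$, and put
\[
W(x)\coloneqq\max\big(0,1-\|x\|/\varepsilon\big),\qquad G(x)\coloneqq e(-\xi\{x\})\big(1-W(x)\big).
\]
Both functions are $O(1/\varepsilon)$-Lipschitz, because $1-W$ vanishes at the integers. Moreover $|G_0|\le1$, $\int_0^1W\le\varepsilon$, and $|e(\xi\lfloor x\rfloor)-e(\xi x)G(x)|=W(x)$. Applying \eqref{weighted} to $G$ with $\zeta=\xi$, and to $W$ with $\zeta=0$, we get
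\[
\big|\E_{n\in[N]}e(\xi\lfloor u_n\rfloor)\big|\le|S_N(\xi)|+\varepsilon+O(N^{-\chi}/\varepsilon)\lesssim(N^d|\xi|)^{-\chi}+N^{-\chi/2}.
\]
This gives \eqref{decayeq} with $c=\chi/(2d)$ when $1\le N^d|\xi|\le N^d$. When $N^d|\xi|<1$, the estimate is trivial.
\end{proof}

\section{Variational estimates from Fourier decay}\label{varsec}
From now on the particular form of the sequence plays no role.

\begin{proposition}\label{criterion}
Let $d\in\N$ and $c>0$. Let $(a_n)_{n\in\N}$ be integers with $|a_n|\lesssim n^d$, and suppose that the kernels $\kappa_N\coloneqq\E_{n\in[N]}\delta_{a_n}$ satisfy $|\widehat\kappa_N(\xi)|\lesssim(N^d|\xi|)^{-c}$ for all $N\in\N$ and $0<|\xi|\le1/2$. Then, for $p\in(1,\infty)$, $r\in(2,\infty)$ and finitely supported $f\colon\Z\to\mathbb C$,
\[
\|V^r(\kappa_N*f)\|_p\lesssim\frac r{r-2}\|f\|_p.
\]
\end{proposition}

\subsection{Key proof ingredients}
We use two classical theorems and one elementary inequality. For $i\ge0$, let $b_i\coloneqq2^{-i}\mathbf 1_{\{0,\dots,2^i-1\}}$.

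\begin{theorem}[Variation of Birkhoff's averages]\label{birkhoff}
For $p\in(1,\infty)$ and $r\in(2,\infty)$,
\[
\|V^r(b_i*f:\,i\ge0)\|_p\lesssim_p\frac r{r-2}\|f\|_p.
\]
\end{theorem}
\begin{proof}
This consequence of L\'epingle's inequality goes back to \cite{Bourgain,JKRW}. With the stated dependence on $r$, it is recorded for the averages $\frac1t\int_0^tF(y-s)\,ds$ on $\R$ in \cite[Subsection~3.1]{ZK}. Take $F=f(\lfloor\cdot\rfloor)$ and $t=2^i$. For $x\in\Z$ and $y\in[x,x+1)$, this average differs from $b_i*f(x)$ by at most $2^{-i}(|f(x)|+|f(x-2^i)|)$, and these errors are summable in $\ell^p$.
\end{proof}

\begin{theorem}[Vector-valued Calder\'on--Zygmund theorem]\label{cz}
Let $Y$ be a finite-dimensional normed space, and let $K\colon\Z\to Y$ be finitely supported. Suppose that $f\mapsto K*f$ has norm at most $B$ from $\ell^2(\Z)$ to $\ell^2(\Z;Y)$, and that
\[
\sum_{|x|\ge2|y|}\|K(x-y)-K(x)\|_Y\le B\qquad\text{for all }y\in\Z.
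\]
Then, for $p\in(1,\infty)$, its norm from $\ell^p(\Z)$ to $\ell^p(\Z;Y)$ is at most $C_pB$, where $C_p$ depends only on $p$.
\end{theorem}
\begin{proof}
This is the theorem of Benedek, Calder\'on and Panzone \cite{BCP}. See \cite{GLY} for spaces of homogeneous type, which include $\Z$.
\end{proof}

The next lemma is a discrete form of a standard bound for short variations; compare \cite{JSW}.

\begin{lemma}\label{numerical}
Every complex sequence satisfies $V^2(z_N)^2\lesssim\sum_{N}(|z_N|+|z_{N+1}|)\,|z_{N+1}-z_N|$.
\end{lemma}
\begin{proof}
It suffices to treat real sequences. The function $\Phi(s)=s|s|$ satisfies
\[
|s-t|^2\le2|\Phi(s)-\Phi(t)|\le2(|s|+|t|)|s-t|\qquad\text{for }s,t\in\R.
\]
The first inequality gives $V^2(z_N)^2\le2\sum_N|\Phi(z_{N+1})-\Phi(z_N)|$, and the second finishes the proof.
\end{proof}

\subsection{Comparison with Birkhoff's averages}
\begin{proof}[Proof of Proposition~\ref{criterion}]
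We may assume that $c\le1/2$. For $l\ge0$ let $I_l\coloneqq[2^l,2^{l+1})\cap\N$, and put
\[
\nu_N\coloneqq\kappa_N-b_{dl}\qquad\text{for }N\in I_l.
\]
By Theorem~\ref{birkhoff}, it suffices to prove that $\|V^2(\nu_N*f)\|_p\lesssim\|f\|_p$.

\step{Step 1: Decomposing the kernels.}
Write $w(t)\coloneqq\min(|t|,|t|^{-1})$. For $N\in I_l$, the kernel $\nu_N$ has sum zero, is supported in $|x|\lesssim2^{dl}$, and satisfies $\|\nu_N\|_1\le2$. Thus $|\widehat\nu_N(\xi)|\lesssim2^{dl}|\xi|$. We also have the assumed decay of $\widehat\kappa_N$, the geometric sum bound $|\widehat b_i(\xi)|\lesssim(2^i|\xi|)^{-1}$, and $\|\kappa_{N+1}-\kappa_N\|_1\le2/N$. Together these give
\begin{equation}\label{nubounds}
|\widehat\nu_N(\xi)|\lesssim w(2^{dl}\xi)^c\quad(N\in I_l),\qquad\|\nu_{N+1}-\nu_N\|_1\le2^{1-l}\quad(N,N+1\in I_l).
\end{equation}
Let $\phi_i\coloneqq b_i-b_{i+1}$ for $i\ge0$, and $\phi_i\coloneqq0$ for $i<0$. Then $\phi_i$ has sum zero, is supported in $[0,2^{i+1})$, and satisfies
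\begin{equation}\label{phibounds}
|\widehat\phi_i(\xi)|\lesssim w(2^i\xi),\qquad\|\phi_i(\cdot-y)-\phi_i\|_1\lesssim\min(1,2^{-i}|y|).
\end{equation}
For $j\in\Z$ define
\[
K^j_N\coloneqq\nu_N*\phi_{dl+j}\qquad\text{for }N\in I_l.
\]
The series $\sum_i\phi_i$ telescopes pointwise to $b_0=\delta_0$, so $\nu_N*f=\sum_{j\in\Z}K_N^j*f$ pointwise. It is therefore enough to show that
\begin{equation}\label{goal}
\sum_{j\in\Z}\|V^2(K^j_N*f)\|_p\lesssim\|f\|_p.
\end{equation}

\step{Step 2: Geometric decay on $\ell^2$.}
Fix $j$, and put
\[
z_N\coloneqq K_N^j*f,\qquad R_l\coloneqq\Big(\int_{-1/2}^{1/2}w(2^{dl+j}\xi)\,|\widehat f(\xi)|^2\,d\xi\Big)^{1/2}.
\]
Then $R_{l+1}\lesssim R_l$ and $\sum_lR_l^2\lesssim\|f\|_2^2$. Let $N\in I_l$. Since $w(t)w(2^jt)\le2^{-|j|}$ and $c\le1/2$, the bounds \eqref{nubounds} and \eqref{phibounds} show that the Fourier transform of $K_N^j$ is $O(2^{-c|j|}w(2^{dl+j}\xi)^{1/2})$. By Plancherel's theorem,
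\begin{equation}\label{size}
\|z_N\|_2+\|z_{N+1}\|_2\lesssim2^{-c|j|}R_l.
\end{equation}
If also $N+1\in I_l$, then $\|z_{N+1}-z_N\|_2\le2^{1-l}\|\phi_{dl+j}*f\|_2\lesssim2^{-l}R_l$. Using \eqref{size} for the last element of $I_l$, we get $\sum_{N\in I_l}\|z_{N+1}-z_N\|_2\lesssim R_l$. Lemma~\ref{numerical} and Cauchy--Schwarz now yield
\begin{equation}\label{ltwo}
\|V^2(K_N^j*f)\|_2^2\lesssim\sum_{l\ge0}\sum_{N\in I_l}\big(\|z_N\|_2+\|z_{N+1}\|_2\big)\|z_{N+1}-z_N\|_2\lesssim2^{-c|j|}\|f\|_2^2.
\end{equation}

\step{Step 3: Linear growth on $\ell^p$.}
Fix $j$ and $y\in\Z\setminus\{0\}$, and put
\[
g_l\coloneqq\phi_{dl+j}(\cdot-y)-\phi_{dl+j},\qquad\rho_l\coloneqq|\nu_{2^l}|+|\nu_{2^{l+1}-1}|+\sum_{N,N+1\in I_l}|\nu_{N+1}-\nu_N|.
\]
For $N\in I_l$ we have $K^j_N(\cdot-y)-K^j_N=\nu_N*g_l$. We bound $V^2$ by the sum of all consecutive differences, and a difference across two blocks by the absolute values of its two terms. This gives
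\[
V^2\big(K^j_N(x-y)-K^j_N(x)\big)\le\sum_{l\ge0}(\rho_l*|g_l|)(x).
\]
By \eqref{nubounds}, $\|\rho_l\|_1\le6$. The function $\rho_l*|g_l|$ is supported in $|x|\le|y|+C2^{dl+|j|}$ for a fixed constant $C$, so it vanishes on $|x|\ge2|y|$ unless $|y|\le C2^{dl+|j|}$. Hence, by \eqref{phibounds},
\begin{equation}\label{hormander}
\sum_{|x|\ge2|y|}V^2\big(K^j_N(x-y)-K^j_N(x)\big)\lesssim\sum_{l:\ |y|\le C2^{dl+|j|}}\min\big(1,2^{|j|-dl}|y|\big)\lesssim1+|j|.
\end{equation}
Indeed, $O(1+|j|)$ of these $l$ satisfy $2^{dl}\le2^{|j|}|y|$, and the others contribute a geometric series.

Let $Y$ be the quotient of $\mathbb C^L$ by the constant sequences, with norm $V^2$. By \eqref{ltwo} and \eqref{hormander}, Theorem~\ref{cz} applies to $K(x)=(K_N^j(x))_{N\in[L]}$ with $B\lesssim1+|j|$, uniformly in $L$. Letting $L\to\infty$, we obtain
\begin{equation}\label{lp}
\|V^2(K^j_N*f)\|_{p_0}\lesssim_{p_0}(1+|j|)\|f\|_{p_0}\qquad\text{for every }p_0\in(1,\infty).
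\end{equation}

\step{Step 4: Interpolating.}
For $p=2$, the estimate \eqref{goal} follows from \eqref{ltwo}. Otherwise, choose $p_0\in(1,\infty)$ with $p$ strictly between $p_0$ and $2$. Marcinkiewicz interpolation between \eqref{ltwo} and \eqref{lp} gives
\[
\|V^2(K^j_N*f)\|_p\lesssim(1+|j|)\,2^{-c'|j|}\|f\|_p
\]
for some $c'>0$ independent of $j$. Summing over $j$ proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{qmain}}\label{endsec}
\begin{proof}[Proof of Theorem~\ref{qmain}]
The integers $a_n=\lfloor P(n)\psi(\alpha n)\rfloor$ satisfy $|a_n|\lesssim n^d$, and Proposition~\ref{decay} supplies the decay required in Proposition~\ref{criterion}. This proves \eqref{vr} for the shift $x\mapsto x-1$ on $\Z$ and finitely supported $f$, and then for all $f\in\ell^p(\Z)$ by Fatou's lemma. Calder\'on's transference principle \cite{C} carries the inequality, with the same constant, to every invertible $\sigma$-finite measure-preserving system. Finally, \eqref{vr} with $r=3$ shows that $(\mathbf A_Nf(x))_{N\in\N}$ has finite $3$-variation for almost every $x$, and such a sequence is Cauchy.
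\end{proof}

\end{document}
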